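\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\glr}{\widehat{gl(r)}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}
\title{A Short Proof that Framed Sheaves on $\C P^2$ Realize the Basic
Representation of $\widehat{gl(r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Licata realized the $r$-colored fermionic and bosonic Fock spaces, and the basic
representation of $\glr$, on the equivariant cohomology of moduli spaces of framed
torsion-free sheaves on $\C P^2$. We give a short proof of his theorem. All of the
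operators come from one family of smooth correspondences, the pairs of ideals
$xI\subset J\subset I$ in $\C[x,y]$. At a fixed point, the tangent weights of such a
correspondence are, up to sign, the hook lengths of the two partitions, so its matrix
has entries $0$ and $1$. The level $k$ version of the theorem follows as well.
\end{abstract}

\section{Introduction}

Write $M(r,n)$ for the moduli space of framed torsion-free sheaves on $\C P^2$ of rank
$r$ with $c_2=n$. A vector $\vec l\in\Z^r$ determines an action of an
$(r+1)$-dimensional torus $T$ on it, and we call the resulting $T$-variety
$M_{\vec l}(r,n)$. The classes of the fixed points, each divided by the product of
half of its tangent weights, span a complex vector space
$H^{mid}_T(M_{\vec l}(r,n))$. Put
\[
 \B_{\vec l}=\bigoplus_n H^{mid}_T(M_{\vec l}(r,n)),\qquad
 \B=\bigoplus_{\vec l\in\Z^r}\B_{\vec l}.
\]
Our aim is a new proof of the main theorem of [Li].

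\begin{theorem}[Licata]\label{main}
Explicit correspondences between the spaces $M_{\vec l}(r,n)$ define operators which
make

(i) $\B$ an irreducible module for the Clifford algebra $Cl^r$;

(ii) each $\B_{\vec l}$ an irreducible module for the Heisenberg algebra
$\mathcal H^r$;

(iii) $\bigoplus_{\vec l\in Q}\B_{\vec l}$ the basic representation of $\glr$, where
$Q=\{\vec l\in\Z^r\mid\sum l_i=0\}$.
\end{theorem}

In [Li] the fermions are correspondences between isolated fixed points. The Heisenberg
relations are deduced from the work of Nakajima [Na97] and Grojnowski [Gr] on Hilbert
schemes, together with Vasserot's identification of the fixed points with Schur
functions [Vas]. Licata and Savage [LS], inspired by Carlsson and Okounkov [CO], later
gave a direct proof. Their operators are Chern classes of vector bundles obtained from
a three-term complex. The matrix entries are rational expressions in relative hook
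lengths, and these are evaluated in two separate arguments, one for the fermions and one
for the bosons.

We use instead the variety
\[
 Z_m=\{(I,J)\mid xI\subset J\subset I,\ \dim I/J=m\}
\]
of pairs of ideals of finite colength in $\C[x,y]$. After the substitution $x=u^2$, it
becomes part of the fixed locus of a reflection on a single Hilbert scheme. So it is
smooth, and its tangent weights can be read off from the classical formula for that
Hilbert scheme. Each box of the two partitions contributes exactly its own hook length,
up to sign (Lemma~\ref{key}). Hence $Z_m$ adds a vertical strip of $m$ boxes in all
possible ways, with coefficient $1$. In the semi-infinite wedge space, the generating
series of these operators is the exterior power of the linear map
$v_j\mapsto v_j-zv_{j+1}$. Its logarithm gives the bosons, and a one-line identity
gives the fermions.

Lemma~\ref{key} is the only geometric computation. The proof needs no singular
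incidence varieties, no symmetric functions, and no identities between products of hook
lengths. We quote only the localization theorem and the standard facts about $M(r,n)$
listed in Section~3.1; the algebra is proved in full. For $r>1$ our correspondences lie
in the fixed locus of the framing torus and are weighted by Euler classes of its normal
bundle, as in [Li].

Passing to fixed points of $\Z_k\subset T$ gives the second theorem of [Li].

\begin{theorem}[Licata]\label{level}
Correspondences between the varieties $M_{\vec l}(r,n)^{\Z_k}$ make
$\bigoplus_{\vec l,n}H^{mid}_T(M_{\vec l}(r,n)^{\Z_k})$ a direct sum of irreducible
level $k$ representations of $\glr$.
\end{theorem}

\subsection{Acknowledgements}
Several ideas are borrowed. The closest earlier geometry is that of Carlsson, Gorsky
and Mellit [CGM], who study the full flag version of $Z_m$. They prove its smoothness
with a cyclic cover, a device they attribute to Biswas [Bi] and Okounkov, and they
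describe its fixed points by interleaving Young diagrams. For $m=1$, a Pieri rule is
derived from the tangent space of a nested Hilbert scheme in [Na16, \S3]. That points
on a curve should give the exponential of the Heisenberg generators goes back to [Gr]
and [Na99, Ch.~9]. The results of Section~2 are classical; see [Fr] and [KR]. What we
add is the box-by-box matching in Lemma~\ref{key}, and the observation that it suffices
for the whole theorem.

\section{Algebraic Preliminaries}

\subsection{Partitions}
We identify a partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ with its set of
boxes $(a,b)$, where $0\le a<\lambda_b$. For a box $s$, let $\arm(s)$ and $\leg(s)$ be
the numbers of boxes after $s$ in its row and in its column. Put
$h(s)=\arm(s)+\leg(s)+1$ and $h_\lambda=\prod_{s\in\lambda}h(s)$. For partitions
$\lambda,\mu$ we write $\lambda\prec\mu$ if $\mu_b-\lambda_b\in\{0,1\}$ for all $b$.

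\subsection{The Clifford Algebra}
The algebra $Cl^r$ has generators $\psi_i(k),\psi_i^*(k)$, for $0\le i<r$ and
$k\in\Z$, and relations
\[
 \{\psi_i(k),\psi_j(k')\}=\{\psi^*_i(k),\psi^*_j(k')\}=0,\qquad
 \{\psi_i(k),\psi^*_j(k')\}=\delta_{ij}\delta_{kk'}.
\]
Let $\F$ be the space whose orthonormal basis is the set of semi-infinite monomials
\[
 |\lambda,l\rangle=v_{i_0}\wedge v_{i_1}\wedge\cdots,\qquad i_b=\lambda_b+l-b .
\]
The integer $l$ is the charge. Let $\psi(k)$ be left multiplication by $v_k$, let
$\psi^*(k)$ be its adjoint, and put $q|\lambda,l\rangle=|\lambda,l+1\rangle$.

The space $\F^r=\F^{\otimes r}$ has a basis $|\vec\lambda,\vec l\rangle$, where
$\vec\lambda=(\lambda^0,\dots,\lambda^{r-1})$. Let $\F_{\vec l}$ be its part of charge
$\vec l$, let $\nu_{\vec l}=|\vec\emptyset,\vec l\rangle$, and put
$\sigma_i=(-1)^{l_0+\dots+l_{i-1}}$. Then $Cl^r$ acts on $\F^r$, with $\psi_i(k)$ and
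$\psi_i^*(k)$ acting as $\sigma_i\psi(k)$ and $\sigma_i\psi^*(k)$ in the $i$th factor.

\begin{lemma}\label{cl}
The $Cl^r$-module $\F^r$ is irreducible, and its endomorphisms are scalars.
\end{lemma}

\begin{proof}
A monomial differs from $\nu_0$ by a finite set of changes: factors $v_k$ added with
$k>0$, and factors removed with $k\le0$. So $\nu_0$ generates $\F^r$. Each of the
operators $\psi_i^*(k)$, $k>0$, and $\psi_i(k)$, $k\le0$, undoes one change and kills
the monomials without it. Given a nonzero vector, choose a monomial occurring in it
whose set of changes is maximal. Undoing those changes takes the vector to a nonzero
multiple of $\nu_0$. This proves irreducibility. It also shows that the common kernel
of these operators is $\C\nu_0$, so an endomorphism rescales the generator $\nu_0$.
\end{proof}

\subsection{The Heisenberg Algebra and the Affine Lie Algebra $\glr$}
The Lie algebra $\glr=gl(r)\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$ has $c$ central,
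$[d,X\otimes t^n]=nX\otimes t^n$, and
\[
 [X\otimes t^n,X'\otimes t^m]=[X,X']\otimes t^{n+m}
   +n\,\delta_{n+m,0}\operatorname{tr}(XX')\,c .
\]
Its basic representation is the irreducible module with $c=1$ having a nonzero vector
killed by $d$ and by $gl(r)\otimes\C[t]$. The Heisenberg algebra $\mathcal H^r$ is the
subalgebra spanned by $c$ and the $e_{ii}\otimes t^n$, where the $e_{ij}$ are the matrix
units. On $\F^r$ define
\[
 e_{ij}(n)=\sum_{k>0}\psi_i(k-n)\psi_j^*(k)-\sum_{k\le0}\psi_j^*(k)\psi_i(k-n),
 \qquad p_i(n)=e_{ii}(n).
\]
These sums are finite on each vector. The adjoint of $e_{ij}(n)$ is $e_{ji}(-n)$, and
$p_i(0)=l_i$ on $\F_{\vec l}$. Let $d$ multiply $|\vec\lambda,\vec l\rangle$ by
$-|\vec\lambda|-\sum_i l_i(l_i+1)/2$.

\begin{proposition}\label{affine}
a) The operators $e_{ij}\otimes t^n\mapsto e_{ij}(n)$, $c\mapsto1$ and $d$ make $\F^r$
a $\glr$-module.

b) Each $\F_{\vec l}$ is irreducible under $\mathcal H^r$.

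c) The submodule $\bigoplus_{\vec l\in Q}\F_{\vec l}$ is the basic representation.
\end{proposition}

\begin{proof}
a) The Clifford relations give
\[
 [e_{ij}(n),\psi_a(k)]=\delta_{ja}\psi_i(k-n),\qquad
 [e_{ij}(n),\psi^*_a(k)]=-\delta_{ia}\psi^*_j(k+n).
\]
Hence $[e_{ij}(n),e_{ab}(m)]-\delta_{ja}e_{ib}(n+m)+\delta_{ib}e_{aj}(n+m)$ commutes
with $Cl^r$, and is a scalar by Lemma~\ref{cl}. To find it, note that
\begin{equation}\label{vac}
 e_{ij}(-n)\nu_0=\sum_{-n<k\le0}\psi_i(k+n)\psi_j^*(k)\nu_0 .
\end{equation}
These vectors are orthogonal to $\nu_0$ and to one another, and have squared length
$\max(n,0)$. So the scalar is
\[
 \langle e_{ji}(-n)\nu_0,e_{ab}(m)\nu_0\rangle
 -\langle e_{ba}(-m)\nu_0,e_{ij}(n)\nu_0\rangle
 =n\,\delta_{n+m,0}\delta_{ja}\delta_{ib},
\]
as required. Finally, $\psi_i(k)$ lowers the eigenvalue of $d$ by $k$ and
$\psi^*_i(k)$ raises it by $k$, so $[d,e_{ij}(n)]=ne_{ij}(n)$.

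b) For $n>0$ the operator $p_i(n)$ lowers $|\vec\lambda|$ by $n$, so it kills
$\nu_{\vec l}$. Thus $1\mapsto\nu_{\vec l}$ defines a graded module map to
$\F_{\vec l}$ from the polynomial ring in the $p_i(-n)$, $n>0$, on which $p_i(n)$ acts
as $n\,\partial/\partial p_i(-n)$. The polynomial module is irreducible, so the map is
injective. In each degree both sides have a basis indexed by $r$-tuples of partitions
of that total size, so the map is bijective.

c) By b) and the eigenvalues of the $p_i(0)$, every submodule is a sum of spaces
$\F_{\vec l}$. Let $\vec 1_i$ be the $i$th unit vector. For $i\ne j$ we have
$e_{ij}(l_j-l_i-1)\nu_{\vec l}=\pm\nu_{\vec l+\vec 1_i-\vec 1_j}$, since only the term
$k=l_j$ contributes. The vectors $\vec 1_i-\vec 1_j$ generate $Q$, so the module is
irreducible. The vector $\nu_0$ is killed by $d$ and, by \eqref{vac}, by
$gl(r)\otimes\C[t]$.
\end{proof}

\subsection{The Boson-Fermion Correspondence}
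Take $r=1$ and omit the color. Define mutually adjoint series of operators on $\F$ by
\[
 E(z)|\lambda,l\rangle=\sum_{\mu\succ\lambda}(-z)^{|\mu|-|\lambda|}|\mu,l\rangle,
 \qquad
 E^*(z)|\mu,l\rangle=\sum_{\lambda\prec\mu}(-z)^{|\mu|-|\lambda|}|\lambda,l\rangle .
\]
Both have constant term $1$, so they have formal inverses and logarithms.

\begin{proposition}\label{bf}
a) We have
\[
 \sum_{n>0}p(-n)\frac{z^n}{n}=-\log E(z),\qquad
 \sum_{n>0}p(n)\frac{z^n}{n}=-\log E^*(z).
\]
b) On vectors of charge $l$,
\begin{align*}
 \sum_k\psi(k)z^k&=z^{l+1}E(z)^{-1}\,q\,E^*(z^{-1}),\\
 \sum_k\psi^*(k)z^{-k}&=z^{-l}E(z)\,q^{-1}E^*(z^{-1})^{-1}.
\end{align*}
\end{proposition}

\begin{proof}
In each part the second formula follows from the first by taking adjoints.

Fix an integer $f$. Let $U$ be the span of the $v_j$ with $j>f$, and let
$Sv_j=v_{j+1}$. Define $\pi:\F\to\bigwedge U$ by deleting the tail
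$v_f\wedge v_{f-1}\wedge\cdots$ from each monomial that contains it, and killing the
other monomials. In charge $l\ge f$, the surviving monomials are those for which
$\lambda$ has at most $l-f$ rows. It is enough to check each identity after applying
$\pi$, for all $f\ll0$.

a) The operators $E(z)$ and $p(-n)$, $n>0$, only enlarge partitions, so they descend to
$\bigwedge U$. In the expansion of $\bigwedge_b(v_{i_b}-zv_{i_b+1})$, each term adds
one box to each of a set of rows. If the result is not a partition, two indices
coincide and the term vanishes. Otherwise the indices remain decreasing. So $E(z)$
descends to the exterior power of $1-zS$. The operator $p(-n)$ replaces one factor
$v_k$ by $v_{k+n}$ in all possible ways, so it descends to the derivation induced by
$S^n$. Now $1-zS=\exp(-\sum_{n>0}S^nz^n/n)$, and the exterior power of an exponential
is the exponential of the induced derivation.

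b) Take $f$ so small that $\lambda$ has at most $D=l-f$ rows. Since
$(1-zS)\sum_{k>f}z^kv_k=z^{f+1}v_{f+1}$, we get
\begin{align*}
 \pi E(z)\sum_k z^k\psi(k)|\lambda,l\rangle
 &=z^{f+1}\,v_{f+1}\wedge\bigwedge_{b<D}(v_{i_b}-zv_{i_b+1})\\
 &=z^{l+1}\Big(\bigwedge_{b<D}(v_{i_b+1}-z^{-1}v_{i_b})\Big)\wedge v_{f+1}.
\end{align*}
Expanding the last product raises the charge by one and removes one box from each of a
set of rows. Again a term vanishes exactly when the result is not a partition. So the
right side is $z^{l+1}\pi\,qE^*(z^{-1})|\lambda,l\rangle$.
\end{proof}

\section{Geometry of the Moduli Spaces}

\subsection{Torus Actions on $M(r,n)$}
The space $M(r,n)$ is the smooth symplectic variety of stable quadruples $(A,B,i,j)$
with $[A,B]+ij=0$, modulo $GL(n,\C)$ [Na99, Ch.~2 and 3]. Let $T'=(\C^*)^r$ and
$T=\C^*\times T'$. On $M=M_{\vec l}(r,n)$, an element $(t,a)\in T$ acts by
\[
 (A,B,i,j)\mapsto(tA,\,t^{-1}B,\,ig^{-1},\,gj),\qquad
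 g=\operatorname{diag}(t^{l_0}a_0,\dots,t^{l_{r-1}}a_{r-1}),
\]
preserving the symplectic form. We use two standard facts.

\medskip\noindent
\textbf{Fact 1} ([ES], [Na99, Ch.~5]). The Hilbert scheme $X_n$ of ideals of colength
$n$ in $\C[x,y]$ is smooth. Let $(t_1,t_2)$ scale the two coordinates of the plane. The
fixed points are the ideals $I_\lambda$, $|\lambda|=n$, spanned by the monomials
$x^ay^b$ with $(a,b)\notin\lambda$. The tangent space at $I_\lambda$ has character
\begin{equation}\label{char}
 \sum_{s\in\lambda}\Big(t_1^{\arm(s)+1}t_2^{-\leg(s)}
   +t_1^{-\arm(s)}t_2^{\leg(s)+1}\Big).
\end{equation}
The subtorus $(t,t^{-1})$ has the same fixed points.

\medskip\noindent
\textbf{Fact 2} ([NY, \S2]). The fixed locus $Y=M^{T'}$ is the disjoint union of the
products $X_{n_0}\times\dots\times X_{n_{r-1}}$ with $\sum n_i=n$. For every $\vec l$,
the torus $T$ acts on each factor through $(t,t^{-1})$. The weights of $T'$ on the
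normal bundle $N$ of $Y$ have the form $a_\beta/a_\alpha$ with $\alpha\ne\beta$.

\medskip
Thus the $T$-fixed points of the spaces $M_{\vec l}(r,n)$ are indexed by pairs
$w=(\vec\lambda,\vec l)$. By \eqref{char}, the tangent space to $X_n$ at $I_\lambda$ is
$T_\lambda^+\oplus T_\lambda^-$, where $T^\pm_\lambda$ has weights $t^{\pm h(s)}$. With
$\epsilon=c_1(t)$, the equivariant Euler classes are
\[
 e(T_\lambda^\pm)=(\pm\epsilon)^{|\lambda|}h_\lambda .
\]
Split $N=N^+\oplus N^-$ according to whether $\alpha<\beta$ or $\alpha>\beta$. Then
$T_wM=T_w^+\oplus T_w^-$, where $T_w^\pm=N_w^\pm\oplus\bigoplus_iT^\pm_{\lambda^i}$.

\subsection{Equivariant Cohomology}
We tensor all equivariant cohomology with the fraction field of $H_T^*(pt,\C)$. On a
smooth $T$-variety $V$ with finitely many fixed points, the localization theorem [AB]
says that a class $\xi$ may have arbitrary restrictions to the fixed points, and that
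\[
 \xi=\sum_{w\in V^T}\frac{\xi|_w}{e(T_wV)}\,\iota_{w*}1 ,
\]
where $\iota_w$ is the inclusion of $w$. This formula also defines pushforward along
maps that are not proper. Put
\[
 [w]=\frac{\iota_{w*}1}{e(T_w^-)},\qquad
 H^{mid}_T(M)=\bigoplus_{w\in M^T}\C\,[w].
\]
The symplectic form makes $T_w^+$ dual to $T_w^-$, and a different choice of one weight
from each dual pair changes $[w]$ at most by a sign. So this is the space considered in
[Li] and [LS]. From now on we identify the vector spaces $\B$ and $\F^r$ by
$[(\vec\lambda,\vec l)]=|\vec\lambda,\vec l\rangle$.

\begin{remark}
Although we do not use this, the classes $[w]$ exist before localization. The stable
envelope of [MO, Theorem~3.3.4], taken for the torus $T$, restricts to $\pm e(T_w^+)$
at $w$ and to polynomials of degree less than $rn$ at the other fixed points. Its
component of cohomological degree $2rn$ is therefore $\pm[w]$.
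\end{remark}

\subsection{Localization of Correspondences}
Let $M,M'$ be two of our moduli spaces, and let $Z\subset M\times M'$ be smooth, closed
and $T$-stable. A class $\gamma$ on $Z$, which we call a weighting, defines the operator
$\xi\mapsto \mathrm{pr}_{2*}(\gamma\cup \mathrm{pr}_1^*\xi)$. The class $[w]$ restricts
to $e(T_w^+)$ at $w$ and to zero at the other fixed points. So the operator is
\begin{equation}\label{conv}
 [w]\ \longmapsto\sum_{w':\ (w,w')\in Z^T}\gamma|_{(w,w')}\,
 \frac{e(T_w^+)\,e(T_{w'}^-)}{e(T_{(w,w')}Z)}\;[w'] .
\end{equation}

\section{Geometric Realization of the Operators}

\subsection{The Correspondence $Z_m$}
For $n,m\ge0$ let
\[
 Z_m=\{(I,J)\in X_n\times X_{n+m}\mid xI\subset J\subset I\}.
\]

\begin{lemma}\label{key}
The variety $Z_m$ is smooth. Its $\C^*$-fixed points are the pairs $(I_\lambda,I_\mu)$
with $\lambda\prec\mu$. At such a point the tangent weights are, up to sign, the hook
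lengths of $\lambda$ and of $\mu$, and exactly $|\mu|$ of them are negative. In
particular,
\[
 e(T_{(\lambda,\mu)}Z_m)=e(T_\lambda^+)\,e(T_\mu^-).
\]
\end{lemma}

\begin{proof}
Put $x=u^2$, and let $\tau$ be the reflection $(u,y)\mapsto(-u,y)$. A $\tau$-invariant
ideal of $\C[u,y]$ has the form
\[
 K=J\oplus uI
\]
for unique ideals $I,J\subset\C[x,y]$. Conversely, such a sum is closed under
multiplication by $u$ exactly when $J\subset I$ and $xI\subset J$. The same holds in
families. So $Z_m$ is an open and closed subscheme of the $\tau$-fixed locus in the
Hilbert scheme of $2n+m$ points on the $(u,y)$-plane. It is therefore smooth, and its
tangent space at $(I,J)$ is the $\tau$-invariant part of the tangent space at $K$.

The conditions $xI_\lambda\subset I_\mu\subset I_\lambda$ say that
$\lambda_b\le\mu_b\le\lambda_b+1$ for all $b$, that is, $\lambda\prec\mu$. In this case
$K=I_\kappa$, where the columns of $\kappa$ are taken alternately from $\mu$ and from
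$\lambda$, starting with $\mu$. This gives a bijection $s\mapsto\bar s$ from the boxes
of $\kappa$ to the disjoint union of the boxes of $\lambda$ and of $\mu$. The leg of
$\bar s$ is the leg of $s$, and the arm of $\bar s$ consists of every second box of the
arm of $s$. Hence
\[
 h(\bar s)=\lfloor\arm(s)/2\rfloor+\leg(s)+1 .
\]

Now apply \eqref{char} to $\kappa$. The reflection is $(t_1,t_2)=(-1,1)$, and our
$\C^*$ acts through $t_1^2=t$, $t_2=t^{-1}$. Of the two terms belonging to a box $s$,
exactly one has an even exponent of $t_1$. That term is
\[
 \begin{cases}
  t_1^{\arm(s)+1}t_2^{-\leg(s)}=t^{h(\bar s)}&\text{if $\arm(s)$ is odd},\\[2pt]
  t_1^{-\arm(s)}t_2^{\leg(s)+1}=t^{-h(\bar s)}&\text{if $\arm(s)$ is even}.
 \end{cases}
\]
Row $b$ of $\kappa$ has length $\lambda_b+\mu_b$, so it contains
$\lceil(\lambda_b+\mu_b)/2\rceil=\mu_b$ boxes of even arm length. Thus $|\mu|$ of the
weights are negative.
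\end{proof}

For example, $\lambda=(1)$ and $\mu=(1,1)$ give $\kappa=(2,1)$, with weights $2,-1,-1$.

\subsection{The Heisenberg and Clifford Operators}
By Fact~2, a point of $Y$ is an $r$-tuple of ideals. We use the following smooth
correspondences between such tuples.

\begin{itemize}
\item $Z_{i,m}\subset M_{\vec l}(r,n)\times M_{\vec l}(r,n+m)$ is $Z_m$ in the $i$th
factor and the diagonal in the other factors.
\item $\Delta_i\subset M_{\vec l}(r,n)\times M_{\vec l+\vec 1_i}(r,n)$ is the diagonal
copy of $Y$.
\item $Z_{i,m}^t$ and $\Delta_i^t$ are their transposes.
\end{itemize}
Give each of them the weighting
\[
 \gamma=\big(\mathrm{pr}_1^*e(N^+)\cup \mathrm{pr}_2^*e(N^-)\big)^{-1},
\]
which is $1$ when $r=1$. Denote the resulting operators by square brackets, and put
\[
 \E_i(z)=\sum_{m\ge0}(-z)^m[Z_{i,m}],\qquad
 \E^*_i(z)=\sum_{m\ge0}z^m[Z^t_{i,m}].
\]
On $\B_{\vec l}$, define the Heisenberg operators by $P_i(0)=l_i$ and
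\[
 \sum_{n>0}P_i(-n)\frac{z^n}{n}=-\log\E_i(z),\qquad
 \sum_{n>0}P_i(n)\frac{z^n}{n}=-\log\E^*_i(z),
\]
and define the Clifford operators by
\begin{align*}
 \sum_k\Psi_i(k)z^k&=\sigma_i\,z^{l_i+1}\,\E_i(z)^{-1}\,[\Delta_i]\,\E_i^*(z^{-1}),\\
 \sum_k\Psi^*_i(k)z^{-k}&=\sigma_i\,z^{-l_i}\,\E_i(z)\,[\Delta_i^t]\,
   \E_i^*(z^{-1})^{-1}.
\end{align*}
On a given $H^{mid}_T(M_{\vec l}(r,n))$, each of these operators is a finite linear
combination of composites of our correspondences. For instance, $P_i(-1)=[Z_{i,1}]$ and
$P_i(-2)=[Z_{i,1}]^2-2[Z_{i,2}]$.

\section{The Proof of the Relations}

\begin{proposition}\label{pieri}
The operators $\E_i(z)$, $\E_i^*(z)$, $[\Delta_i]$ and $[\Delta_i^t]$ preserve
$\B=\F^r$. They act in the $i$th tensor factor as $E(z)$, $E^*(z)$, $q$ and $q^{-1}$,
respectively.
\end{proposition}

\begin{proof}
In \eqref{conv}, the weighting $\gamma$ cancels the contributions of $N^\pm$. What
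remains is a product over the $r$ Hilbert scheme factors. A diagonal factor contributes
$e(T_\lambda^+)e(T_\lambda^-)/e(T_\lambda^+\oplus T_\lambda^-)=1$. By Lemma~\ref{key},
the factor $Z_m$ contributes $1$ for each pair $\lambda\prec\mu$ with
$|\mu|-|\lambda|=m$. Its transpose contributes
\[
 \frac{e(T_\mu^+)\,e(T_\lambda^-)}{e(T_\lambda^+)\,e(T_\mu^-)}=(-1)^m .
\]
These are the matrix entries of the four operators of Section~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{pieri} and~\ref{bf},
\[
 \Psi_i(k)=\psi_i(k),\qquad \Psi_i^*(k)=\psi_i^*(k),\qquad P_i(n)=p_i(n).
\]
Part (i) is now Lemma~\ref{cl}, and part (ii) is Proposition~\ref{affine}\,a) and b).
Part (iii) is Proposition~\ref{affine}\,c). There $e_{ij}\otimes t^n$ acts by the
quadratic expression $e_{ij}(n)$ in the geometric fermions, and $d$ acts on
$H^{mid}_T(M_{\vec l}(r,n))$ by the scalar $-n-\frac12\sum l_i^2$.
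\end{proof}

\begin{remark}
The proof also gives the geometric boson-fermion correspondence of [Li], since
$P_i(n)=e_{ii}(n)$. Up to conventions, the operators are the same as those of [Li]:
the fermions wedge and contract, and the bosons are the power sums acting on the Schur
basis. We let negative modes create boxes, and we include the signs $\sigma_i$ so that
fermions of different colors anticommute.
\end{remark}

\section{Higher Level Representations}

Let $G=\Z_k\subset\C^*\times1\subset T$. The variety $M^G$ is smooth and has the same
$T$-fixed points as $M$. Its space $H^{mid}_T(M^G)$ has the basis
$\iota_{w*}1/e((T_w^-)^G)$. As in [Li], we match this basis with the basis $[w]$. This
identifies the space in Theorem~\ref{level} with $\B$.

\begin{proof}[Proof of Theorem~\ref{level}]
Let $Z$ be one of the correspondences of Section~4.2. Then $Z^G\subset M^G\times M'^G$
is smooth and has the same $T$-fixed points as $Z$. Weight it as before, with
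$(N^\pm)^G$ in place of $N^\pm$. Formula \eqref{conv} holds with every tangent space
replaced by its $G$-invariant part. By Lemma~\ref{key}, the numerator and denominator
that remain are, up to sign, the same product: that of the hook lengths divisible by
$k$, each multiplied by $\epsilon$. So the matrix entry of $Z^G$ at each fixed point is
$\pm1$ times that of $Z$. Multiply the weighting by the class whose restrictions to the
fixed points are these signs. Then $Z^G$ has the same matrix as $Z$. Hence all of the
operators of Section~4.2, and with them the $e_{ij}(n)$, are realized by
correspondences between the varieties $M^G$.

The assignment
\[
 e_{ij}\otimes t^n\mapsto e_{ij}(kn),\qquad c\mapsto k,\qquad d\mapsto d/k
\]
is a representation of level $k$, by Proposition~\ref{affine}\,a). Give $\B$ the
Hermitian form in which the $[w]$ are orthonormal. The image of $\glr$ is closed under
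adjoints, and the eigenspaces of $d$ are finite dimensional. So the orthogonal
complement of a submodule is a complementary submodule.

The eigenvalues of $d$ are nonpositive integers. In a nonzero submodule, the top
eigenspace of $d$ contains a highest weight vector for $gl(r)$, and this vector is also
killed by $gl(r)\otimes t\C[t]$. It generates a highest weight module, which is
indecomposable and hence irreducible. Pass to the orthogonal complement and repeat.
Each eigenspace of $d$ is exhausted after finitely many steps, so $\B$ is a direct sum
of irreducible highest weight modules of level $k$.
\end{proof}

\section{Bibliography}
\begin{description}
\item[{[AB]}] M. Atiyah, R. Bott, The moment map and equivariant cohomology, Topology
23 (1984), 1--28.
\item[{[Bi]}] I. Biswas, Parabolic bundles as orbifold bundles, Duke Math. J. 88
(1997), 305--325.
\item[{[CGM]}] E. Carlsson, E. Gorsky, A. Mellit, The $\mathbb A_{q,t}$ algebra and
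parabolic flag Hilbert schemes, Math. Ann. 376 (2020); arXiv:1710.01407.
\item[{[CO]}] E. Carlsson, A. Okounkov, Exts and vertex operators, Duke Math. J. 161
(2012); arXiv:0801.2565.
\item[{[ES]}] G. Ellingsrud, S. A. Str{\o}mme, On the homology of the Hilbert scheme of
points in the plane, Invent. Math. 87 (1987), 343--352.
\item[{[Fr]}] I. Frenkel, Two constructions of affine Lie algebra representations and
boson-fermion correspondence in quantum field theory, J. Funct. Anal. 44 (1981),
259--327.
\item[{[Gr]}] I. Grojnowski, Instantons and affine algebras I: the Hilbert scheme and
vertex operators, Math. Res. Lett. 3 (1996), 275--291.
\item[{[KR]}] V. Kac, A. Raina, Bombay Lectures on Highest Weight Representations of
Infinite Dimensional Lie Algebras, World Scientific, 1987.
\item[{[Li]}] A. Licata, Framed rank $r$ torsion-free sheaves on $\C P^2$ and
representations of the affine Lie algebra $\glr$, arXiv:math/0607690.
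\item[{[LS]}] A. Licata, A. Savage, Vertex operators and the geometry of moduli spaces
of framed torsion-free sheaves, Selecta Math. 16 (2010); arXiv:0809.4010.
\item[{[MO]}] D. Maulik, A. Okounkov, Quantum groups and quantum cohomology,
Ast\'erisque 408 (2019); arXiv:1211.1287.
\item[{[Na97]}] H. Nakajima, Heisenberg algebra and Hilbert schemes of points on
projective surfaces, Ann. of Math. 145 (1997), 379--388.
\item[{[Na99]}] H. Nakajima, Lectures on Hilbert Schemes of Points on Surfaces, AMS
University Lecture Series 18, 1999.
\item[{[Na16]}] H. Nakajima, More lectures on Hilbert schemes of points on surfaces,
Adv. Stud. Pure Math. 69 (2016), 173--205; arXiv:1401.6782.
\item[{[NY]}] H. Nakajima, K. Yoshioka, Instanton counting on blowup I, Invent. Math.
162 (2005), 313--355.
\item[{[Vas]}] E. Vasserot, Sur l'anneau de cohomologie du sch\'ema de Hilbert de
$\C^2$, C. R. Acad. Sci. Paris 332 (2001), 7--12.
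\end{description}

\end{document}
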